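\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm,cite}
\def\F{{\mathbb{F}}}
\def\GRS{{\mathcal{GRS}}}
\def\ba{{\bf a}}
\def\bu{{\bf u}}
\def\bv{{\bf v}}
\def\bz{{\bf z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{MDS Self-Dual Codes of Every Even Length in a Linear Range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the lengths of MDS Euclidean self-dual codes over $\F_q$ for odd $q$. The best known general result gives every admissible length up to a constant times $\sqrt q$. When $q$ is a square, special constructions are reported to cover over $85\%$ of the even lengths up to $q+1$. We prove that for every $q\equiv1\pmod 4$ there is a self-dual generalized Reed-Solomon code of every even length $n\le q/25$. This range is optimal up to the constant factor. If $q\ge10^9$ is a square, we obtain every even length $n\le q-7q^{3/4}$, so the proportion of lengths covered tends to one. For $q\equiv3\pmod4$ we extend the known range by a factor of order $\log q$. The first result follows from a statement about arbitrary graphs: for even $n$, every graph with at least $25n$ vertices has an induced subgraph on exactly $n$ vertices in which all degrees have the same parity.
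\end{abstract}

\begin{IEEEkeywords}
Self-dual codes, MDS codes, generalized Reed-Solomon codes, Krawtchouk polynomials.
\end{IEEEkeywords}

\section{Introduction}
A linear code is MDS if it meets the Singleton bound, and self-dual if it equals its dual under the Euclidean inner product. A code with both properties has parameters $[n,n/2,n/2+1]$, so the existence problem for such codes over $\F_q$ is a question about the length $n$ alone. For even $q$, Grassl and Gulliver \cite{GG} obtained every even $n\le q$.

In this paper $q$ is odd. A $q$-ary self-dual code has even length, and its length is divisible by $4$ if $q\equiv3\pmod4$ (see \cite{ZF}). We call the positive integers satisfying these conditions \emph{admissible}. One would like to obtain as many of the admissible lengths $n\le q+1$ as possible.

\subsection{Known results}
Jin and Xing \cite{JX} gave a criterion for a generalized Reed-Solomon (GRS) code to be self-dual. They deduced that every even length $n$ occurs if $q\equiv1\pmod4$ and $q\ge4^nn^2$, and they constructed several families for $q=r^2$. Later work has followed both directions.

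For general $q$, Li and Zhou \cite{LZ} counted the evaluation sets of self-dual GRS codes for $n=o(q^{1/4})$. Sikora \cite{Sik} then proved existence for all admissible $n$ with $q\ge16n^2$, and asymptotically with $q\ge(4+o(1))n^2$. Both papers rely on Weil's bound, which is trivial for polynomials of degree well above $\sqrt q$.

For $q=r^2$, many lengths of special shapes have been obtained by combining subgroups, subspaces and their cosets. The largest reported proportion of the even lengths up to $q+1$ is due to Meng, Fang, Fu, Zhou and Gu \cite{MFFZG}. Table I collects these results.

\begin{table}[h]
\caption{Known results on admissible lengths $n$ of $q$-ary MDS self-dual codes, $q$ odd}
\centering
\begin{tabular}{||c|c|c||}\hline
$q$ & $n$ & Reference\\ \hline
any & $n=q+1$ & \cite{GG}\\ \hline
$q\equiv1\pmod4$ & $4^nn^2\le q$ & \cite{JX}\\ \hline
any & $n\to\infty$, $n=o(q^{1/4})$ & \cite{LZ}\\ \hline
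any & $16n^2\le q$; asymptotically $(4+o(1))n^2\le q$ & \cite{Sik}\\ \hline
$q=r^2$ & $n\le r$ & \cite{JX}\\ \hline
$q=r^2$ & about $25\%$, over $57\%$, over $85\%$ of the lengths & \cite{FLL}, \cite{WLZ}, \cite{MFFZG}\\ \hline
\end{tabular}
\end{table}

\subsection{Our results}

\begin{thm}[Main Theorem]\label{thm:main}
Let $q$ be an odd prime power and let $n$ be admissible. Each of the following conditions implies that there is a self-dual GRS code, and hence an MDS self-dual code, of length $n$ over $\F_q$.
\begin{itemize}
\item[{\rm (i)}] $q\equiv1\pmod4$ and $q\ge25n$ {\rm (see Theorem \ref{thm:one})};
\item[{\rm (ii)}] $q\equiv3\pmod4$ and $n\le\lfloor\sqrt q/40\rfloor\log_2\sqrt q$ {\rm (see Theorem \ref{thm:three})};
\item[{\rm (iii)}] $q=r^2$ and $7q^{3/4}\le n\le q-7q^{3/4}$ {\rm (see Theorem \ref{thm:square}(i))};
\item[{\rm (iv)}] $q=r^2\ge10^9$ and $n\le q-7q^{3/4}$ {\rm (see Theorem \ref{thm:square}(ii))}.
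\end{itemize}
\end{thm}

\begin{rmk}
Part (i) replaces the exponential field size of \cite{JX} and the quadratic field size of \cite{Sik} by a linear one. No smaller order is possible, since every linear $[n,n/2]$ MDS code with $n\ge4$ has $n\le2q-2$ \cite[Chapter 11]{MS}. Part (iii) shows that only $O(q^{3/4})$ even lengths up to $q+1$ can be missing when $q$ is a square. Part (ii) is a more modest gain, and it improves on \cite{Sik} only for very large $q$.
\end{rmk}

\begin{rmk}
The ideal statement, that every admissible $n\le q+1$ occurs, is false for GRS and extended GRS codes: no length with $q-\sqrt q<n<q+1$ occurs (see Remark \ref{rmk:limit}). So, for these codes, the exponent $3/4$ in Part (iv) cannot be lowered below $1/2$. We do not determine the best exponent in Part (iv) or the best constant in Part (i), and we do not obtain a linear range for $q\equiv3\pmod4$.
\end{rmk}

\subsection*{Our techniques}
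For Parts (i) and (ii) we count evaluation sets by the Fourier expansion of \cite{LZ} and \cite{Sik}, including Sikora's device of averaging over the larger of two sets. The terms of the expansion are averages of Krawtchouk polynomials, which those papers bound in absolute value. Our observation is that for $q\equiv1\pmod4$ a lower bound suffices. Only polynomials of even degree occur, all with positive coefficients, and such a polynomial is negative only between its extreme zeros, where it is very small. A large character sum therefore increases the count, and Part (i) needs no estimate for character sums.

For Part (iii) we view $\F_{r^2}$ as an affine plane and take symmetric differences of lines in three directions. Evaluation sets built from overlapping subsets appear in \cite{FXF,MFFZG}, and the lines we use are familiar from generalized quadratic residue codes \cite{vLM}. The new step is to choose the lines so that the number of triple intersections takes any prescribed value in a long interval.

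\subsection*{Organization of the paper}
Section II recalls the self-duality criterion and the counting formula, and proves the bounds on Krawtchouk polynomials. Section III proves the Main Theorem, first for general $q$ and then for squares.

\section{Preliminaries}
Let $\chi$ be the quadratic character of $\F_q$, with $\chi(0)=0$. For $S\subseteq\F_q$ put $P_S(x)=\prod_{a\in S}(x-a)$. If $\ba=(\alpha_1,\dots,\alpha_n)$ has distinct entries in $\F_q$ and $\bv\in(\F_q^*)^n$, then
\[
\GRS_k(\ba,\bv)=\{(v_1f(\alpha_1),\dots,v_nf(\alpha_n)):\ f\in\F_q[x],\ \deg f<k\}
\]
is an $[n,k]$ MDS code. We use two published results. In the first, sufficiency is due to Jin and Xing \cite{JX}; for necessity see \cite{ZF}.

\begin{lem}\label{lem:crit}
Let $n$ be even and let $S=\{\alpha_1,\dots,\alpha_n\}\subseteq\F_q$ have $n$ elements. The code $\GRS_{n/2}(\ba,\bv)$ is self-dual for some $\bv$ if and only if $\chi(P_S'(a))=\prod_{b\in S\setminus\{a\}}\chi(a-b)$ is the same for all $a\in S$.
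\end{lem}

\begin{lem}[Weil's bound {\cite[Theorem 5.41]{LN}}]\label{lem:weil}
If $f\in\F_q[x]$ is monic, is not the square of a polynomial, and has $d$ distinct roots in its splitting field, then $|\sum_{y\in\F_q}\chi(f(y))|\le(d-1)\sqrt q$.
\end{lem}

We shall count the sets of Lemma \ref{lem:crit} in a more general setting. Let $\Omega$ be a set of size $N$ and let $\kappa\in\{\pm1\}$. Suppose that signs $\epsilon(x,y)\in\{\pm1\}$ are given for all distinct $x,y\in\Omega$, with $\epsilon(y,x)=\kappa\,\epsilon(x,y)$. Call $S\subseteq\Omega$ \emph{good} if
\[
\delta_S(x)=\prod_{y\in S\setminus\{x\}}\epsilon(x,y)
\]
is the same for all $x\in S$. Let $R_n$ be the number of good sets of size $n$. Lemma \ref{lem:crit} concerns the case $\Omega=\F_q$, $\epsilon(x,y)=\chi(x-y)$ and $\kappa=\chi(-1)$.

Fix an even $n$ with $2\le n\le N$. For even $k\le n$, let $E_k$ be the average of $\prod_{x\in T,\,y\in U}\epsilon(x,y)$ over all pairs of disjoint sets $T,U\subseteq\Omega$ with $|T|=k$ and $|U|=n-k$. For $T\subseteq\Omega$, let $\bz_T$ be the vector with entries $\prod_{x\in T}\epsilon(x,y)$, indexed by $y\in\Omega\setminus T$. Write $e_m$ for the $m$th elementary symmetric function. For $\Omega=\F_q$, the next lemma is \cite[Lemma 3.2 and Proposition 3.3]{Sik}, and the proof is the same in general.

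\begin{lem}\label{lem:count}
We have
\begin{equation}\label{eq:count}
\frac{2^{n-1}R_n}{\binom Nn}=\sum_{k\ {\rm even}}\kappa^{k/2}\binom nkE_k .
\end{equation}
Moreover $E_0=1$ and $E_k=E_{n-k}$, and $E_k$ is the average of $e_{n-k}(\bz_T)/\binom{N-k}{n-k}$ over all $T\subseteq\Omega$ of size $k$.
\end{lem}
\begin{proof}
For a set $S$ of size $n$, the quantity
\[
\sum_{T\subseteq S,\ |T|\ {\rm even}}\ \prod_{x\in T}\delta_S(x)=\frac12\prod_{x\in S}(1+\delta_S(x))+\frac12\prod_{x\in S}(1-\delta_S(x))
\]
equals $2^{n-1}$ if $S$ is good and $0$ otherwise. Let $|T|=k$ be even. Each unordered pair inside $T$ contributes a factor $\kappa$ to $\prod_{x\in T}\delta_S(x)$, and $\binom k2\equiv k/2\pmod2$. Hence
\[
\prod_{x\in T}\delta_S(x)=\kappa^{k/2}\prod_{x\in T,\,y\in S\setminus T}\epsilon(x,y).
\]
Averaging over $S$ gives \eqref{eq:count}. Exchanging $T$ and $U$ multiplies the product that defines $E_k$ by $\kappa^{k(n-k)}=1$, so $E_k=E_{n-k}$. For fixed $T$, the sum of that product over all $U$ is $e_{n-k}(\bz_T)$.
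\end{proof}

For a vector $\bz$ of signs, $e_m(\bz)$ is a Krawtchouk polynomial evaluated at the number of entries equal to $-1$. The key point of the next lemma is that the bound in Part (i) holds for every $\bz$, however unbalanced.

\begin{lem}\label{lem:kraw}
Let $m\ge2$ be even, let $M\ge2m$ be an integer, and put $L=M+m$. Let $\bz\in\{\pm1\}^L$ have entry sum $\sigma$. Then
\begin{itemize}
\item[{\rm (i)}] $e_m(\bz)/\binom Lm\ge-(3m/M)^{m/2}$;
\item[{\rm (ii)}] $|e_m(\bz)|/\binom Lm\le\max\{\sigma^2/M^2,\ 4m/M\}^{m/2}$.
\end{itemize}
\end{lem}
\begin{proof}
The generating function $G(t)=\sum_je_j(\bz)t^j=(1+t)^{(L+\sigma)/2}(1-t)^{(L-\sigma)/2}$ satisfies $(1-t^2)G'(t)=(\sigma-Lt)G(t)$. Comparing coefficients gives $j!\,e_j(\bz)=Q_j(\sigma)$, where
\[
Q_0=1,\qquad Q_1=x,\qquad Q_{j+1}=xQ_j-b_jQ_{j-1},\qquad b_j=j(L-j+1).
\]
Thus $Q_m$ is the characteristic polynomial of the symmetric tridiagonal $m\times m$ matrix $J$ with zero diagonal and off-diagonal entries $\sqrt{b_1},\dots,\sqrt{b_{m-1}}$. In particular its zeros are real. The recurrence also shows that $Q_m$ is an even polynomial. Therefore
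\begin{equation}\label{eq:prod}
m!\,e_m(\bz)=\prod_{i=1}^{m/2}(\sigma^2-\xi_i^2),
\end{equation}
where $\pm\xi_1,\dots,\pm\xi_{m/2}$ are the eigenvalues of $J$.

Put $b=b_{m-1}=(m-1)(M+2)$. Since $M\ge2m$, we have $b\le mM$ and
\[
j(M+2)\le b_j\le b\qquad(1\le j\le m-1).
\]
Every row sum of $J$ is at most $2\sqrt b$, so $\xi_i^2\le4b$. Hence each factor in \eqref{eq:prod} has absolute value at most $\max\{\sigma^2,4mM\}$. As $m!\binom Lm\ge M^m$, Part (ii) follows.

For Part (i), let $\mu$ be the mean of $\xi_1^2,\dots,\xi_{m/2}^2$. Taking the trace of $J^2$ gives $\mu=\frac2m\sum_{j=1}^{m-1}b_j$, and so $b\le\mu\le2b$. The function
\[
\phi(s)=\frac2m\sum_{i=1}^{m/2}|s-\xi_i^2|
\]
is convex, with $\phi(0)=\mu\le2b$ and $\phi(4b)=4b-\mu\le3b$. Thus $\phi\le3b$ on $[0,4b]$. If $\sigma^2\ge4b$, then \eqref{eq:prod} is nonnegative. Otherwise the inequality of arithmetic and geometric means gives
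\[
m!\,|e_m(\bz)|\le\phi(\sigma^2)^{m/2}\le(3mM)^{m/2}.
\]
Dividing by $m!\binom Lm\ge M^m$ proves Part (i).
\end{proof}

\section{MDS self-dual codes}

\subsection{MDS self-dual codes over $\F_q$ with $q\equiv1\pmod4$}
We first treat arbitrary symmetric signs.

\begin{lem}\label{lem:graph}
If $\kappa=1$, $n\ge2$ is even and $N\ge25n$, then $R_n\ge3\cdot2^{-n}\binom Nn$.
\end{lem}
\begin{proof}
Put $M=N-n\ge24n$. Let $k$ be even with $2\le k\le n/2$, and put $m=n-k$. The vectors $\bz_T$ with $|T|=k$ have length $M+m$. By Lemmas \ref{lem:count} and \ref{lem:kraw}(i),
\[
E_{n-k}=E_k\ge-\left(\frac{3m}{M}\right)^{m/2}\ge-\left(\frac m{8n}\right)^{m/2}.
\]
The function $m\mapsto(m/8n)^{m/2}$ is decreasing on $[n/2,n]$, because $m/8n<1/e$ there. Its value at $m=n/2$ is $2^{-n}$. Hence $E_k\ge-2^{-n}$ for every even $k$ with $0<k<n$. The coefficients $\binom nk$ with $k$ even add up to $2^{n-1}$, and $E_0=E_n=1$. So \eqref{eq:count} gives
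\[
\frac{2^{n-1}R_n}{\binom Nn}\ge2-2^{n-1}\cdot2^{-n}=\frac32 .\qedhere
\]
\end{proof}

\begin{thm}\label{thm:one}
Let $q\equiv1\pmod4$ and let $n$ be even with $2\le n\le q/25$. Then at least $3\cdot2^{-n}\binom qn$ subsets of $\F_q$ are evaluation sets of self-dual GRS codes of length $n$. In particular, there is a $q$-ary $[n,n/2,n/2+1]$ MDS self-dual code.
\end{thm}
\begin{proof}
Since $\chi(-1)=1$, Lemma \ref{lem:graph} applies to $\Omega=\F_q$ and $\epsilon(x,y)=\chi(x-y)$. Now use Lemma \ref{lem:crit}.
\end{proof}

\begin{rmk}
Given a graph, put $\epsilon(x,y)=-1$ on its edges and $\epsilon(x,y)=1$ on all other pairs. The good sets are then the sets that induce subgraphs whose degrees all have the same parity. Gallai's theorem \cite[Problem 5.17]{Lov} provides such a set containing at least half of the vertices, but does not prescribe its size. Lemma \ref{lem:graph} provides one of each even size up to $N/25$. For a uniformly random graph the expected value of $R_n$ is $4\cdot2^{-n}\binom Nn$, so the count in the lemma is sharp up to a factor $4/3$.
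\end{rmk}

\subsection{MDS self-dual codes over $\F_q$ with $q\equiv3\pmod4$}
For $\kappa=-1$ the terms of \eqref{eq:count} alternate in sign, and Lemma \ref{lem:graph} has no direct analogue. Indeed, if $\Omega\subset\mathbb R$ and $\epsilon(x,y)$ is the sign of $x-y$, then no set with more than one element is good. We use instead that very few sets $T$ have a large character sum, even when $|T|$ exceeds $\sqrt q$.

\begin{thm}\label{thm:three}
Let $q\equiv3\pmod4$ and put $j=\lfloor\sqrt q/40\rfloor$. If $n>0$ is divisible by $4$ and $n\le j\log_2\sqrt q$, then there is a self-dual GRS code of length $n$ over $\F_q$.
\end{thm}
\begin{proof}
The hypothesis forces $j\ge1$, so $q\ge1600$. Hence $n\le\sqrt q\,(\log_2q)/80\le q/100$, and $M=q-n$ satisfies $M\ge0.99q\ge64n$.

Take $\Omega=\F_q$ and $\epsilon(x,y)=\chi(x-y)$. Let $k$ be even with $2\le k\le n/2$, and put $m=n-k$. For $|T|=k$, the entry sum of $\bz_T$ is
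\[
\sigma(T)=\sum_{y\in\F_q}\chi(P_T(y)).
\]
Call $T$ \emph{biased} if $|\sigma(T)|>M/4$, and let $\pi_k$ be the proportion of biased sets among the sets of size $k$. If $T$ is not biased, Lemma \ref{lem:kraw}(ii) gives $|e_m(\bz_T)|/\binom{M+m}m\le4^{-m}\le2^{-n}$. For every $T$ this ratio is at most $1$. Thus
\begin{equation}\label{eq:Ek}
|E_{n-k}|=|E_k|\le2^{-n}+\pi_k .
\end{equation}

If $k\le j$, then $|\sigma(T)|\le q/40$ by Lemma \ref{lem:weil}, so $\pi_k=0$. Let $k>j$ and fix a set $T_0$ of size $k-j$. Let $T_1,\dots,T_h$ be all the subsets of $\F_q\setminus T_0$ of size $j$ for which $T_0\cup T_i$ is biased. For $0\le i\le h$ define the real vector $\bu_i=(\chi(P_{T_i}(y)))_{y\in\F_q}$, so that $\|\bu_i\|^2\le q$. For distinct $i,i'\ge1$, the polynomial $P_{T_i}P_{T_{i'}}$ is not a square and has at most $2j$ distinct roots. By Lemma \ref{lem:weil}, $|\langle\bu_i,\bu_{i'}\rangle|\le q/20$.

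Let $s_i$ be the sign of $\langle\bu_0,\bu_i\rangle=\sigma(T_0\cup T_i)$. By the Cauchy--Schwarz inequality,
\[
\left(\frac{hM}4\right)^2\le\Big\langle\bu_0,\sum_{i=1}^hs_i\bu_i\Big\rangle^2\le q\left(hq+\frac{h^2q}{20}\right).
\]
Since $(M/4q)^2>0.061$, this gives $h\le90$. The number of all subsets of $\F_q\setminus T_0$ of size $j$ is
\[
\binom{q-k+j}j\ge\left(\frac Mj\right)^j\ge(39\sqrt q)^j\ge39\cdot2^n .
\]
Averaging over $T_0$ yields $\pi_k\le\frac{90}{39}\,2^{-n}$.

By \eqref{eq:Ek}, we now have $|E_k|\le\frac{10}3\,2^{-n}$ for all even $k$ with $0<k<n$. As $4\mid n$, the terms $k=0$ and $k=n$ of \eqref{eq:count} both equal $1$. The right side of \eqref{eq:count} is therefore at least $2-5/3>0$, and Lemma \ref{lem:crit} applies.
\end{proof}

\subsection{MDS self-dual codes over $\F_q$ with $q=r^2$}
Let $q=r^2$, so that every element of $\F_r^*$ is a square in $\F_q$. A \emph{square line} is a set $\beta+\gamma\F_r$, where $\beta\in\F_q$ and $\gamma$ is a nonzero square of $\F_q$. Square lines have $(r+1)/2$ possible directions $\gamma\F_r$.

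\begin{lem}\label{lem:lines}
Let $\ell_1,\dots,\ell_s$ be square lines, and let $S$ be the set of points that lie on an odd number of them. Then $\chi(P_S'(a))$ is the same for all $a\in S$.
\end{lem}
\begin{proof}
Let $\psi$ agree with $\chi$ on $\F_q^*$ and put $\psi(0)=1$. Put $\eta=(-1)^{(r+1)/2}$. Consider a square line $\ell=\beta+\gamma\F_r$ and a point $a\in\F_q$.

If $a\in\ell$, then $\psi(a-y)=1$ for all $y\in\ell$. If $a\notin\ell$, put $u=(a-\beta)/\gamma$ and $w=u^r-u\ne0$. Then $\prod_{y\in\ell}(a-y)=\gamma^rw$. Since $w^r=-w$, we have $w^{(q-1)/2}=(w^{r-1})^{(r+1)/2}=\eta$. So $\prod_{y\in\ell}\psi(a-y)$ equals $1$ for $a\in\ell$ and $\eta$ for $a\notin\ell$.

Now let $a\in S$. It lies on an odd number of the lines, and $\psi$ takes only the values $\pm1$. Hence
\[
\chi(P_S'(a))=\prod_{y\in S}\psi(a-y)=\prod_{i=1}^s\prod_{y\in\ell_i}\psi(a-y)=\eta^{s-1}.\qedhere
\]
\end{proof}

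The next lemma supplies the freedom needed to reach an exact length.

\begin{lem}\label{lem:sums}
Let $r\ge196$ be a prime power and put $c=\lceil\sqrt r\rceil$. There are sets $Y,Z\subseteq\F_r$ with $|Y|=c+1$ and $|Z|=c$ for which the function $\rho(x)=|\{y\in Y:x+y\in Z\}|$ on $\F_r$ has the following properties.
\begin{itemize}
\item[{\rm (i)}] The support $D$ of $\rho$ has fewer than $4c$ elements.
\item[{\rm (ii)}] Every integer $\tau$ with $0\le\tau\le r$ equals $\sum_{x\in X_0}\rho(x)$ for some $X_0\subseteq D$.
\end{itemize}
\end{lem}
\begin{proof}
Let $p$ be the characteristic, and choose $i\ge0$ with $p^i<c\le p^{i+1}$. Take an $\F_p$-subspace $V\subset\F_r$ of size $p^i$ and an element $\xi\in\F_r\setminus V$. Put $t=\lceil c/p^i\rceil$, so that $2\le t\le p$ and $(t-1)p^i<c$. Let $Z$ be any subset of $V+\{0,1,\dots,t-1\}\xi$ of size $c$. Then
\[
|Z-Z|\le(2t-1)p^i<3c,\qquad|Z+Z-Z|\le(3t-2)p^i<4c<r .
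\]
Choose $y_0\in\F_r$ outside $Z+Z-Z$. Then $y_0\notin Z$, and we put $Y=Z\cup\{y_0\}$.

The support $D=Z-Y$ is the disjoint union of $Z-Z$ and $Z-y_0$, which proves (i). We have $\rho=1$ on the $c$ elements of $Z-y_0$, and $\rho\le c$ everywhere. List $D$ starting with $Z-y_0$. Each value of $\rho$ in this list is at most one more than the sum of the earlier values. By induction along the list, the subset sums include every integer from $0$ to $\sum_{x\in D}\rho(x)=c(c+1)>r$. This proves (ii).
\end{proof}

\begin{thm}\label{thm:square}
Let $q=r^2$ be odd and let $n$ be a positive even integer. There is a self-dual GRS code of length $n$ over $\F_q$ in each of the following cases.
\begin{itemize}
\item[{\rm (i)}] $7q^{3/4}\le n\le q-7q^{3/4}$;
\item[{\rm (ii)}] $q\ge10^9$ and $n\le q-7q^{3/4}$.
\end{itemize}
\end{thm}
\begin{proof}
In case (i), the range is empty unless $r\ge196$. Choose three distinct directions of square lines, and $\F_r$-linear maps $\lambda_1,\lambda_2,\lambda_3:\F_q\to\F_r$ with these directions as kernels. Any two of the maps are linearly independent, so after scaling we may assume that $\lambda_3=\lambda_1+\lambda_2$. Identify $\F_q$ with $\F_r^2$ through the coordinates $(x,y)=(\lambda_1,\lambda_2)$. The lines on which $x$, $y$ or $x+y$ is constant are then square lines.

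Take $c,Y,Z,\rho$ and $D$ from Lemma \ref{lem:sums}. For $X\subseteq\F_r$, let $S(X)$ be the set of points $(x,y)$ that satisfy an odd number of the three conditions
\[
x\in X,\qquad y\in Y,\qquad x+y\in Z .
\]
By Lemmas \ref{lem:lines} and \ref{lem:crit}, it suffices to find $X$ with $|S(X)|=n$.

The number of points of $S(\emptyset)$ with first coordinate $x$ is $2c+1-2\rho(x)$. Putting $x$ into $X$ replaces these points by the other points with first coordinate $x$. Therefore
\begin{equation}\label{eq:size}
|S(X)|=n_0+|X|\Delta+4\sum_{x\in X}\rho(x),
\end{equation}
where $n_0=(2c+1)r-2c(c+1)$ and $\Delta=r-4c-2$.

The integer $\Delta$ is positive and odd. Let $a$ be the largest integer with $a\Delta\le n-n_0$ and $a\Delta\equiv n-n_0\pmod4$. Then
\[
n=n_0+a\Delta+4\tau\quad\text{for an integer $\tau$ with }0\le\tau<\Delta .
\]
Since $c\le\sqrt r+1$ and $\sqrt r\ge14$, we have
\begin{align*}
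n_0+(4c+4)\Delta&\le(6c+5)r\le7r^{3/2}\le n,\\
n_0+(r-4c)\Delta&=r^2-(6c+1)r+14c^2+6c\ge r^2-7r^{3/2}\ge n .
\end{align*}
These two inequalities give $4c\le a\le r-4c$.

By Lemma \ref{lem:sums}(ii), there is $X_0\subseteq D$ with $\sum_{x\in X_0}\rho(x)=\tau$. By Lemma \ref{lem:sums}(i), $|X_0|<a<r-|D|$. We can therefore enlarge $X_0$ to a set $X$ of size $a$ by adding elements outside $D$, on which $\rho$ vanishes. Now \eqref{eq:size} gives $|S(X)|=n$, and case (i) is proved.

In case (ii) we have $q>175^4$, and so $7q^{3/4}\le q/25$. As $q\equiv1\pmod4$, Theorem \ref{thm:one} provides all even lengths below the range of case (i).
\end{proof}

\begin{rmk}\label{rmk:limit}
Weil's bound shows that GRS codes must miss some lengths near $q$. We include the short argument without claiming it as new. Let $q$ be any odd prime power, and let $S\subseteq\F_q$ be the evaluation set of a self-dual GRS code of length $n$. The set $T=\F_q\setminus S$ is nonempty, because $n$ is even. Differentiating $P_SP_T=x^q-x$ gives $P_S'(a)P_T(a)=-1$ for $a\in S$. By Lemma \ref{lem:crit}, $\chi(P_T(a))$ is constant on $S$, and then Lemma \ref{lem:weil} gives
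\[
n\le(q-n-1)\sqrt q,\qquad\text{that is,}\qquad n\le q-\sqrt q .
\]
The same bound holds for self-dual extended GRS codes of length less than $q+1$, since each of them comes from a self-dual GRS code of the same length \cite{FZXF}. For $q=r^2$ the bound is attained by $r-1$ parallel square lines. This argument says nothing about MDS self-dual codes of other types.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{FXF} W. Fang, S.-T. Xia and F.-W. Fu, ``Construction of MDS Euclidean self-dual codes via two subsets,'' arXiv:2006.00457, 2020.

\bibitem{FZXF} W. Fang, J. Zhang, S.-T. Xia and F.-W. Fu, ``A note on self-dual generalized Reed-Solomon codes,'' arXiv:2005.11732, 2020.

\bibitem{FLL} X. Fang, M. Liu and J. Luo, ``New MDS Euclidean self-orthogonal codes,'' arXiv:1906.00380, 2019.

\bibitem{GG} M. Grassl and T. A. Gulliver, ``On self-dual MDS codes,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2008, pp. 1954--1957.

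\bibitem{JX} L. Jin and C. Xing, ``New MDS self-dual codes from generalized Reed-Solomon codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 63, pp. 1434--1438, 2017; arXiv:1601.04467.

\bibitem{LZ} Q. Li and Y. Zhou, ``On induced subgraphs with degree parity conditions in Paley graphs and Paley tournaments,'' arXiv:2512.19312, 2025.

\bibitem{LN} R. Lidl and H. Niederreiter, \emph{Finite Fields}, 2nd ed. Cambridge University Press, 1997.

\bibitem{vLM} J. H. van Lint and F. J. MacWilliams, ``Generalized quadratic residue codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 24, pp. 730--737, 1978.

\bibitem{Lov} L. Lov\'asz, \emph{Combinatorial Problems and Exercises}, 2nd ed. North-Holland, 1993.

\bibitem{MS} F. J. MacWilliams and N. J. A. Sloane, \emph{The Theory of Error-Correcting Codes}. North-Holland, 1977.

\bibitem{MFFZG} W. Meng, W. Fang, F.-W. Fu, H. Zhou and Z. Gu, ``Construction of MDS Euclidean self-dual codes via multiple subsets,'' arXiv:2504.01717, 2025.

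\bibitem{Sik} W. Sikora, ``Equidistribution of quadratic characters at the roots of a polynomial, and self-dual generalized Reed-Solomon codes,'' arXiv:2612.50432, 2026.

\bibitem{WLZ} R. Wan, Y. Li and S. Zhu, ``New MDS self-dual codes over finite fields $\F_{r^2}$,'' arXiv:2207.11744, 2022.

\bibitem{ZF} A. Zhang and K. Feng, ``An unified approach on constructing of MDS self-dual codes via Reed-Solomon codes,'' arXiv:1905.06513, 2019.

\end{thebibliography}

\end{document}
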